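\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ba}{\mathscr B_\gamma}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathsf g}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title[Carleman estimates with adapted weights]{Carleman estimates with adapted weights for Baouendi-Grushin operators and sharp quantitative uniqueness for $L^p$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Carleman estimates for the operators $\Ba=\Delta_z+|z|^{2\gamma}\Delta_t$ on $\R^m\times\R^k$ in which the weight is built from the potential. We use them to bound the order of vanishing of solutions of $-\Ba u=Vu$ at degenerate points when $V\in L^p$, for every $p>Q/2$, where $Q$ is the homogeneous dimension. For $\gamma\ge1$ the optimal power of $\|V\|_{L^p}$ is shown to be $(\gamma+1)p/(2p-Q+\gamma+1)$. Our upper and lower bounds agree up to a constant if $k=1$, and up to a power of a logarithm if $k\ge2$.
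\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how fast a solution of
\begin{equation}\label{eq}
-\Ba u=Vu,\qquad \Ba=\Delta_z+|z|^{2\gamma}\Delta_t,\quad\gamma>0,
\end{equation}
can vanish at a point where the Baouendi-Grushin operator $\Ba$ fails to be elliptic. Here $z\in\R^m$, $t\in\R^k$, $N=m+k$, and $u,V$ may be complex valued. After a translation in $t$, the point is the origin. The dilations $\delta_\lambda(z,t)=(\lambda z,\lambda^{\gamma+1}t)$ have homogeneous dimension $Q=m+(\gamma+1)k$. The associated gauge, balls and angle function are
\[
\rho=\big(|z|^{2(\gamma+1)}+(\gamma+1)^2|t|^2\big)^{\frac1{2(\gamma+1)}},\qquad B_r=\{\rho<r\},\qquad \psi=|z|^{2\gamma}\rho^{-2\gamma}.
\]

Unique continuation for \eqref{eq} goes back to Garofalo \cite{G}. Banerjee, Garofalo and Manna \cite[Theorem 1.3]{BGM} proved that, if $|V|\le K\psi$, a suitably normalised solution vanishes at the origin to order at most $C(1+K^{2/3})$. This is the counterpart of the bound of Bourgain and Kenig \cite{BK} for the Laplacian, which is optimal by Meshkov's example \cite{Me}. For differentiable potentials see \cite{BG1}.

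The condition $|V|\le K\psi$ forces $V$ to be bounded and to vanish on $\{z=0\}$. The qualitative strong unique continuation property has been obtained without it in several cases. Garofalo and Shen \cite{GS} ($\gamma=k=1$) and De Bie and Lian \cite{DL} ($\gamma\in\mathbb N$) treated $V\in L^p$, with $p$ above thresholds which in general exceed the scaling exponent $Q/2$. Banerjee and Garofalo \cite{BG2} treated $|V|\le C\rho^{\delta-2}$ when $m\ge3$ and $\gamma\le1$. For the Laplacian, quantitative estimates in terms of $\|V\|_{L^p}$ are found in \cite{DZ,D,DET,MZ}. We know of no earlier estimate of this kind, with $p<\infty$, at the degenerate points of $\Ba$.

We extend the theorem of \cite{BGM} to all potentials of the form
\begin{equation}\label{V}
V=V_1+V_2,\qquad |V_1|\le K\psi,\qquad \|V_2\|_{L^p}\le M,\qquad Q/2<p<\infty,
\end{equation}
and for $\gamma\ge1$ we find the optimal power of $M$. Set
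\[
\kappa_p=\frac{(\gamma+1)p}{2p-Q+\gamma+1},\qquad
\kappa_p^*=\max\Big\{\frac p{2p-N},\frac{4p}{6p-3N+2}\Big\},
\]
and fix once and for all an exponent $\kappa$ such that
\begin{equation}\label{kappa}
\kappa\ge\kappa_p,\qquad\kappa>\kappa_p^*.
\end{equation}
If $P=2p-Q$, then $p/\kappa_p=1+P/(\gamma+1)$ and $p/\kappa_p^*=\min\{\gamma k+P,(2+3\gamma k+3P)/4\}$. Hence
\begin{equation}\label{range}
\text{if }\gamma\ge\max\{1/3,1/k\},\text{ one can take }\kappa=\kappa_p\text{ for every }p>Q/2.
\end{equation}
This includes all $\gamma\ge1$, in all dimensions. We also write
\[
R=\frac{\rho^{\gamma+1}}{\gamma+1},\qquad
\mathfrak l(M)=\begin{cases}1,&k=1,\\ \log(e+M),&k\ge2.\end{cases}
\]

Our first result is a Carleman estimate whose weight depends on $V$, but stays as close as we wish to the radial one. The gradient $X$ and the space $S^{1,2}$ are recalled in Section \ref{S:pre}. A constant is called \emph{universal} if it depends only on $m,k,\gamma,p,\kappa$.

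\begin{thrm}\label{T:car}
There are universal $\eta_0,C_0>0$ with the following property. Let $V$ satisfy \eqref{V}, and let
\[
0<\eta\le\eta_0/\mathfrak l(M),\qquad \tau\ge\eta^{-C_0}\big(1+K^{2/3}+M^\kappa\big).
\]
Then there is a $C^2$ function $\vf$ on $\{1/3\le R\le2\}$, with $|\vf+\tau\log R|\le C_0\eta\tau$, such that
\begin{equation}\label{car}
\tau^3\int e^{2\vf}|f|^2\psi+\tau\int e^{2\vf}|Xf|^2\le C_0\eta^{-6}\int e^{2\vf}|\Ba f+Vf|^2\psi^{-1}
\end{equation}
for every $f\in S^{1,2}(\R^N)$ supported in this annulus for which the right-hand side is finite. The integrals are taken with respect to $dz\,dt$.
\end{thrm}

From it we derive our main result.

\begin{thrm}\label{T:main}
Let $u\in S^{1,2}(B_1)$ be a weak solution of \eqref{eq}, not identically zero in $B_{1/2}$, with $V$ as in \eqref{V}. Put
\[
\mathcal N(u)=\log\frac{\|u\|_{L^2(B_1)}}{\|u\|_{L^2(B_{1/2})}},\qquad
\mathcal K=\mathcal N(u)+\big(1+K^{2/3}+M^\kappa\big)\,\mathfrak l(M)^{C_0}.
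\]
There is a universal $C$ such that, for $0<r\le1/2$,
\begin{equation}\label{main}
\|u\|_{L^2(B_{2r})}\le e^{C\mathcal K}\|u\|_{L^2(B_r)},\qquad
\|u\|_{L^2(B_r)}\ge r^{C\mathcal K}\|u\|_{L^2(B_1)}.
\end{equation}
\end{thrm}

The case $M=0$ contains \cite[Theorem 1.3]{BGM}. The next theorem shows that no exponent smaller than $\kappa_p$ is possible.

\begin{thrm}\label{T:sharp}
Let $\gamma>0$ and $Q/2<p<\infty$. For every large integer $n$ there are a bounded potential $V$ and a nontrivial $C^2$ solution $u$ of \eqref{eq} in $B_1$ such that
\[
\|V\|_{L^p(B_1)}^{\kappa_p}\le Cn,\qquad \mathcal N(u)\le1,\qquad u=O(\rho^{(\gamma+1)n})\ \text{ as }\rho\to0,
\]
with $C=C(m,k,\gamma,p)$. If $k\ge2$, both $u$ and $V$ are real.
\end{thrm}

For instance, for $\Delta_z+|z|^2\p_t^2$ on $\R^m\times\R$ and any $p>(m+2)/2$, the largest order of vanishing compatible with $\mathcal N(u)\le1$ and $\|V\|_{L^p}\le M$ is comparable to $M^{2p/(2p-m)}$ for large $M$. We leave two points open. For $k\ge2$ we do not know whether the logarithm can be removed. Outside the range \eqref{range} it may happen that $\kappa_p<\kappa_p^*$, and then we do not know the optimal exponent.

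Let us explain why the weight is made to depend on $V$. Set
\[
\sigma=\frac{2p-Q}{\gamma+1},\qquad\text{so that}\qquad\kappa_p=\frac p{1+\sigma}.
\]
A potential of size $\tau^{2/(\gamma+1)}$ on one cell $\{|z|^{\gamma+1}+|t-t_0|<1/\tau\}$ is not a small perturbation at frequency $\tau$, and its $L^p$ norm is about $\tau^{\sigma/p}$. With a fixed weight one thus expects at best the exponent $p/\sigma$, which blows up as $p\to Q/2$. We place a logarithmic pole of the weight at each such cell. About $\tau$ poles can be afforded, and this turns $\sigma$ into $1+\sigma$. All the poles lie over $\{z=0\}$ and increase with $|z|$, so they create no critical points outside a thin layer around that set.

Adapting the weight to the data is an idea of Wolff \cite{W}, developed by Koch and Tataru \cite{KT}. Weights with many logarithmic poles were used in the plane by Donnelly and Fefferman \cite{DF} and in \cite{LMNN}. Lemma \ref{L:ell} combines H\"ahner's periodic inverse \cite{Ha} with spaces of the type used by Haberman and Tataru \cite{HT,Hab}. The second number in $\kappa_p^*$ occurs for the Laplacian in \cite{DET}. The iteration that removes the logarithm for $k=1$ is modelled on Rubio de Francia's algorithm.

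Section \ref{S:pre} contains the preliminary material, including the choice of the poles. Theorems \ref{T:car}, \ref{T:main} and \ref{T:sharp} are proved in Sections \ref{S:car}, \ref{S:qu} and \ref{S:opt}, respectively.

\section{Notations and preliminary results}\label{S:pre}

We write $a\lesssim b$ if $a\le Cb$ with $C$ universal, $a\approx b$ if $a\lesssim b\lesssim a$, and $\jb b=(1+b^2)^{1/2}$. Potentials are extended by zero to $\R^N$. Let $Xf=(\nabla_zf,|z|^\gamma\nabla_tf)$. The space $S^{1,2}(D)$ consists of the $f\in L^2(D)$ with $Xf\in L^2(D)$, and $S^{1,2}_0(D)$ is the closure of $C_0^\infty(D)$. Mollifying first in $t$ and then in $z$ shows that compactly supported elements of $S^{1,2}$ belong to $S_0^{1,2}$. For these the Sobolev inequality holds (see \cite{FGW,Mo}):
\begin{equation}\label{sob}
\|f\|_{L^{2^*}}\lesssim\|Xf\|_{L^2},\qquad 2^*=2Q/(Q-2).
\end{equation}

We shall use the coordinates
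\[
Y=\frac{|z|^\gamma z}{\gamma+1},\qquad y=|Y|,\qquad x=(Y,t),
\]
in which $R=|x|$. We write $U_r=\{R<r\}$, and $\D(x,r)$ for Euclidean balls in these coordinates. With $\omega=z/|z|$, let
\[
L=|z|^{-2\gamma}\Ba,\qquad d\mu=|z|^{2\gamma}dz\,dt,\qquad
\g=|z|^{2\gamma}|dz|^2+|dt|^2=dy^2+(\gamma+1)^2y^2d\omega^2+|dt|^2 .
\]
Except in Lemma \ref{L:ell}, gradients, Hessians and scalar products refer to $\g$, and $\|\cdot\|$, $\|\cdot\|_D$ are the norms of $L^2(d\mu)$, $L^2(D,d\mu)$. Norms written $\|\cdot\|_{L^q}$ refer to Lebesgue measure. The operator $L$ is associated with the form $\|\nabla f\|^2=\|Xf\|_{L^2}^2$, and \eqref{eq} reads $Lu+Wu=0$ with $W=|z|^{-2\gamma}V$. We define $W_1,W_2$ likewise.

Let $\vt=(m+\gamma-1)/(\gamma+1)>0$. In the coordinates $x$ the matrix of $\g$ is uniformly elliptic, smooth for $Y\ne0$ and homogeneous of degree zero in $Y$. Moreover,
\begin{equation}\label{div}
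d\mu=c\,y^{\vt+1-m}dx,\qquad L=y^{m-1-\vt}\operatorname{div}_x\big(y^{\vt+1-m}\g^{-1}\nabla_x\big).
\end{equation}
A smooth function $\phi$ of $(y^2,t)$ will be called \emph{cylindrical}. It is $C^2$ in $(z,t)$, and
\[
L\phi=\phi_{yy}+\frac\vt y\phi_y+\Delta_t\phi .
\]
Its Hessian is the Euclidean Hessian in $(y,t)$, plus $(\phi_y/y)\g$ in the directions of $\omega$. We denote by $\p^i\phi$ any of the functions $\p_{y,t}^\alpha(y^{-1}\p_y)^l\phi$ with $|\alpha|+2l=i$. Thus $L^2\phi$ is a linear combination of terms $\p^4\phi$.

Let $\mathscr D$ be the set of compactly supported $v\in S^{1,2}(\R^N)$ with $Lv\in L^2(d\mu)$. By this we mean that $\Ba v=|z|^{2\gamma}F$ as distributions on $\R^N$, with $F\in L^2(d\mu)$. We need the following form of the Rellich identity.

\begin{lemma}\label{L:rel}
If $v\in\mathscr D$ is real and $\phi$ is cylindrical near its support, then
\[
-2\int Lv\,\jb{\nabla\phi,\nabla v}\,d\mu=\int\big(2\nabla^2\phi(\nabla v,\nabla v)-L\phi\,|\nabla v|^2\big)d\mu .
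\]
\end{lemma}

\begin{proof}
For $v\in C_0^\infty$, integrate the $\mu$-divergence of $2\jb{\nabla\phi,\nabla v}\nabla v-|\nabla v|^2\nabla\phi$. In the coordinates $(z,t)$ we have $\nabla\phi=(\frac{\phi_y}{(\gamma+1)y}z,\nabla_t\phi)\in C^1$. So the above field, multiplied by $|z|^{2\gamma}$, is in $W^{1,1}$, and $\{z=0\}$ contributes nothing. By density the identity holds for compactly supported $v\in H^2(\R^N)$. If $v\in\mathscr D$, its mollifications in $t$ have $\Delta_tv$ and $\Delta_zv$ in $L^2$, hence belong to $H^2$. They converge to $v$ in the norm $\|\nabla v\|+\|Lv\|$.
\end{proof}

The next two lemmas will serve to remove the potential locally. We first note that, by H\"older's inequality,
\begin{equation}\label{hol}
\|V\|_{L^{Q/2}(D)}\lesssim r^{\sigma/p}\|V\|_{L^p(D)}\qquad\text{if }D\subset\{y<2r,\ |t-t_0|<2r\}.
\end{equation}

\begin{lemma}\label{L:en}
Let $D\subset\{|t-t_0|<r\}$ be open and bounded, and let $f\in L^{2^*}(D)$. There is $g\in S_0^{1,2}(D)$ with $Lg=-Wf$ in $D$ and
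\[
\|\nabla g\|+r^{-1}\|g\|\lesssim\|V\|_{L^{Q/2}(D)}\|f\|_{L^{2^*}(D)}.
\]
\end{lemma}

\begin{proof}
Existence and the gradient bound follow from \eqref{sob} and the Riesz representation theorem. Since $\mu$ is invariant under translations in $t$, Poincar\'e's inequality in $t$ gives $\|g\|\lesssim r\|\nabla g\|$.
\end{proof}

The second lemma is Euclidean. We write $\D_r=\D(0,r)$ and
\[
\beta=\min\Big\{2-\frac Np,\ 1-\frac{N-2}{2p}\Big\},\qquad\text{so that}\qquad \frac12\Big(2-\frac Np+\beta\Big)=\frac1{\kappa_p^*}.
\]

\begin{lemma}\label{L:ell}
Let $\delta>0$, $\xi\in\R^N$ and $T=|\xi|\ge1$. Let $\mathsf a$ be a real symmetric, uniformly elliptic matrix on $\D_2$. There are $c,C>0$, depending only on $N,p,\delta$ and the ellipticity constants, with the following property. Suppose that $|\nabla\mathsf a|\le c/T$, that $\ve:=T^{\delta-\beta}\|q\|_{L^p(\D_2)}\le c$, and that $f\in H^1(\D_2)$ solves $\operatorname{div}(\mathsf a\nabla f)=qf+F$. Then there is $g\in H^1(\D_1)$ with $\operatorname{div}(\mathsf a\nabla g)=qf$ in $\D_1$ and
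\[
\big\|e^{\xi\cdot x}(|\nabla g|+T|g|)\big\|_{L^2(\D_1)}\le C\ve\,\big\|e^{\xi\cdot x}(|\nabla f|+T|f|+|F|)\big\|_{L^2(\D_2)} .
\]
\end{lemma}

\begin{proof}
After a linear change of variables, which changes $T$ by a bounded factor, we may assume that $\mathsf a(0)=I$ and $\xi=Te_1$. Enclose the image of $\D_2$ in a fixed cube, and extend $\mathsf a$ by $I$ and $q$ by $0$. We work with functions on the cube that are antiperiodic in $x_1$ and periodic in the other variables. Their frequencies $\zeta=(\zeta_1,\zeta')$ satisfy $|\zeta_1|\gtrsim1$. The modulus of the symbol of $e^{Tx_1}\Delta e^{-Tx_1}$ therefore obeys
\[
\pi(\zeta)\approx\big||\zeta|^2-T^2\big|+T|\zeta_1|\gtrsim(T^2+|\zeta|^2)/T .
\]
Let $\|v\|_{\mathcal X}^2=\sum\pi(\zeta)|\hat v(\zeta)|^2$. Then
\begin{equation}\label{X1}
\|\nabla v\|_{L^2}+T\|v\|_{L^2}\lesssim T^{1/2}\|v\|_{\mathcal X},\qquad\|v\|_{\mathcal X^*}\lesssim T^{-1/2}\|v\|_{L^2}.
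\end{equation}
The operator $e^{Tx_1}\Delta e^{-Tx_1}$ is an isometry of $\mathcal X$ onto $\mathcal X^*$. By \eqref{X1}, $\mathcal P=(\nabla-Te_1)\cdot\mathsf a(\nabla-Te_1)$ differs from it by an operator of norm $O(c)$. So $\mathcal P$ has a uniformly bounded inverse when $c$ is small.

We claim that
\begin{equation}\label{X2}
\|v\|_{L^{2p'}}^2\lesssim T^{\delta-\beta}\|v\|^2_{\mathcal X},\qquad p'=p/(p-1).
\end{equation}
For the frequencies $|\zeta|\ge2T$, Sobolev's embedding gives the factor $T^{N/p-2}\lesssim T^{-\beta}$. Split the remaining part of $v$ into $O(\log(2+T))$ pieces $v_D$ on which $\pi\approx TD$, where $D$ is dyadic and $1\lesssim D\lesssim T$. There $|\zeta_1|+||\zeta'|-T|\lesssim D$.

Sogge's estimate \cite{So} states that a function on a flat $(N-1)$-torus with spectrum in $\lambda\le|\zeta'|<\lambda+1$ has $L^{2N/(N-2)}$ norm at most $C(1+\lambda)^{(N-2)/(2N)}$ times its $L^2$ norm. For $N=2$ the exponent is $\infty$ and this is trivial. Apply it to $O(D)$ such shells, and use Bernstein's inequality in $x_1$. We obtain
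\[
\|v_D\|^2_{L^{2N/(N-2)}}\lesssim D^{1+2/N}T^{1-2/N}\|v_D\|_{L^2}^2.
\]
By H\"older's inequality,
\[
\|v_D\|^2_{L^{2p'}}\lesssim D^{\frac{N+2}{2p}-1}T^{\frac{N-2}{2p}-1}\|v_D\|_{\mathcal X}^2\lesssim T^{-\beta}\|v_D\|_{\mathcal X}^2,
\]
and \eqref{X2} follows. Hence multiplication by $q$ maps $\mathcal X$ to $\mathcal X^*$ with norm $O(\ve)$.

Take $\chi\in C_0^\infty(\D_2)$ equal to $1$ on $\D_1$, and let $v=e^{Tx_1}\chi f$. Then $\mathcal Pv=qv+F'$, where $|F'|\lesssim e^{Tx_1}(|\nabla f|+|f|+|F|)$. For small $\ve$ we infer that $\|v\|_{\mathcal X}\lesssim T^{-1/2}\|F'\|_{L^2}$. By \eqref{X1}, the function $g=e^{-Tx_1}\mathcal P^{-1}(qv)$ has the required properties.
\end{proof}

We now choose the poles. A \emph{system} is a finite, possibly empty, family of triples $(a_j,t^j,h_j)$ with $a_j,h_j>0$ and $t^j\in\R^k$. We attach to it the cylindrical functions
\begin{equation}\label{sys}
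D_j=(y^2+|t-t^j|^2+h_j^2)^{1/2},\qquad \Phi=\sum a_j\log D_j,\qquad\La=\sum\frac{a_jh_j^2}{D_j^3},
\end{equation}
and the function $d=\min_jD_j\ge y$.

\begin{lemma}\label{L:poles}
Let $s>1$, $E\ge1$, and let $\nu$ be a positive measure on $U_3$ of mass at most $\mathcal M^s$. There is a system with all $a_j\ge E$ such that, at every $x\in U_3$ and with constants depending only on $k$ and $s$:
\begin{itemize}
\item[(i)] $\sum a_j(1+|\log D_j|)\lesssim\mathcal M$;
\item[(ii)] $\sum_{D_j\le r}a_j\lesssim\La r$ for all $r>0$;
\item[(iii)] $r^{1-1/s}\,\nu(\{x':y'<2r,\ |t'-t|<r\})^{1/s}\lesssim E+\La r$ for $y\le r\le4$;
\item[(iv)] $|\nabla\Phi|\lesssim\mathfrak l(\mathcal M)\La$.
\end{itemize}
\end{lemma}

For a nonempty system, (ii) and $a_j\ge E$ imply
\begin{equation}\label{tails}
\La d\gtrsim E,\qquad \sum a_jD_j^{-i}\lesssim\La d^{1-i}\quad(i\ge2).
\end{equation}

\begin{proof}
\emph{Step 1: a stopping time.} Consider the dyadic subcubes $I$ of $I_0=[-4,4)^k$, with centre $t^I$ and side $h_I$, and define $D_I$ as in \eqref{sys}. Let $\hat I=\{0\le y<h_I,\ t\in I\}$. This step only uses that $\nu$ is carried by $\hat I_0$. Set
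\[
F(I)=(\nu(\hat I)/h_I)^{1/s},\qquad a(I)=h_IF(I)=h_I^{1-1/s}\nu(\hat I)^{1/s}.
\]
Note that $a(I)$ increases with $I$. Declare $I_0$ principal. Inductively, the children of a principal cube $I$ are the maximal $I'\subset I$ with $F(I')>2F(I)$, and they are also called principal. Our system consists of the triples $(a(I),t^I,h_I)$ with $I$ principal and $a(I)\ge E$. It is finite, since these cubes satisfy $h_I\ge\mathcal M^{-s/(s-1)}$.

Let $J$ be a dyadic cube with $a(J)\ge E$, and let $J'$ be the smallest principal cube containing it. Then $F(J)\le2F(J')$, and $J'$ is in the system. The principal cubes $I\subset J$ lying $i\ge0$ generations below $J'$ are disjoint and have $F(I)\ge2^{i-1}F(J)$. Since $a(I)=\nu(\hat I)F(I)^{1-s}$, summation in $i$ gives
\begin{equation}\label{pack}
\sum_{I\subset J,\ I\text{ principal}}a(I)\lesssim a(J).
\end{equation}
If also $D_J(x)\lesssim h_J$, then $D_{J'}(x)\lesssim h_{J'}$, and so $\La(x)\gtrsim F(J')\gtrsim F(J)$. Thus
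\begin{equation}\label{dom}
\text{if }D_J(x)\lesssim h_J,\text{ then either }a(J)<E\text{ or }a(J)\lesssim\La(x)h_J .
\end{equation}
Covering the set in (iii) by boundedly many $\hat J$ with $h_J\approx r$, we obtain (iii).

Next, the cubes of the system with $D_I(x)\le r$ lie in boundedly many $J$ with $h_J\approx\min\{r,1\}$, $D_J(x)\lesssim h_J$ and $a(J)\ge E$. Now \eqref{pack} and \eqref{dom} give (ii). Also, \eqref{pack} gives $\sum_{D_j\le r}a_j\lesssim\mathcal M\min\{r,1\}^{1-1/s}$, whence (i).

Finally, $|\nabla\Phi|\le\sum a_j/D_j$. By (ii), each dyadic range of values of $D_j$ contributes $O(\La)$, and there are $O(\log(e+\mathcal M))$ ranges. This completes the proof for $k\ge2$.

\emph{Step 2: the case $k=1$.} Fix $1<s_0<q<s$. We construct systems $\Sigma_0,\Sigma_1,\dots$, each by means of Step 1, with associated functions $\Phi_n,\La_n$ and $F_n$. Put $f_n=\sum_{I\in\Sigma_n}F_n(I)\mathbf 1_I$, so that $f_n(t)\le2\sup_{I\ni t}F_n(I)$.

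The system $\Sigma_0$ comes from $(\nu,s)$. Since $|\{f_0>2\lambda\}|\le\mathcal M^s\lambda^{-s}$, we have $\|f_0\|_{L^q}\lesssim\mathcal M$. Given $\Sigma_n$, let
\[
\mathcal G_n(\zeta)=\sum_{\Sigma_n}\frac{a_j}{\zeta-t^j+ih_j},\qquad \mathcal G_n^*(t')=\sup_{|t-t'|\le y}|\mathcal G_n(t+iy)| .
\]
On the real axis, $-\operatorname{Im}\mathcal G_n$ is a sum of Poisson kernels. If $\phi\ge0$ and $\mathsf M$ is the Hardy-Littlewood maximal operator, then
\[
\int\phi\,|\operatorname{Im}\mathcal G_n|\,dt\lesssim\sum_{\Sigma_n} a(I)\inf_I\mathsf M\phi\le\int f_n\,\mathsf M\phi\,dt.
\]
By duality, M.~Riesz's theorem and the nontangential maximal theorem, $\|\mathcal G_n^*\|_{L^q}\lesssim\|f_n\|_{L^q}$.

Let $\Sigma_{n+1}$ come from the exponent $s_0$ and the measure $(\ve\mathcal G_n^*)^{s_0}dt$ on $\{y=0\}\times I_0$. Then $f_{n+1}\lesssim\ve(\mathsf M((\mathcal G_n^*)^{s_0}))^{1/s_0}$. We can therefore fix $\ve=\ve(s)$ so that $\|f_{n+1}\|_{L^q}\le\frac12\|f_n\|_{L^q}$. As $\sum_{\Sigma_n}a_j=\int f_n$ and $a_j\ge1$, the system $\Sigma_n$ is empty for large $n$.

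We take the union of all the $\Sigma_n$, with multiplicity. Properties (ii) and (iii) are inherited. Property (i) follows from
\[
\sum_{D_j\le r}a_j\le\int_{t-2r}^{t+2r}\sum_nf_n\lesssim\mathcal Mr^{1-1/q}.
\]
To prove (iv), fix $x$ and a nonempty $\Sigma_n$, and let $d$ refer to $\Sigma_n$. By \eqref{tails},
\[
|\p_y\Phi_n|+|\p_t\Phi_n-\operatorname{Re}\mathcal G_n(t+id)|\lesssim d\sum_{\Sigma_n}a_jD_j^{-2}\lesssim\La_n .
\]
Let $J\ni t$ be dyadic with $h_J\le d\lesssim h_J$. Then $|\mathcal G_n(t+id)|\le\mathcal G_n^*$ on $J$. Using \eqref{dom} for $\Sigma_{n+1}$ and \eqref{tails} for $\Sigma_n$, we find
\[
\ve|\mathcal G_n(t+id)|\le F_{n+1}(J)\lesssim E/d+\La_{n+1}\lesssim\La_n+\La_{n+1}.
\]
Summation in $n$ gives (iv).
\end{proof}

\section{Proof of Theorem \ref{T:car}}\label{S:car}

We work in $\Omega=\{1/4<R<3\}$. Two large universal constants $A$ and $n$ will be fixed in Steps 3 and 4. Then $\eta_0$ is taken small and $C_0$ large. In every estimate which displays $A$, the other constants do not depend on $A$.

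\medskip\noindent\emph{Step 1: the weight.}
Apply Lemma \ref{L:poles} with
\[
s=1+\sigma,\qquad E=\eta^{-24},\qquad\mathcal M=\eta^{-n}M^\kappa,\qquad d\nu=\mathcal M^sM^{-p}|V_2|^p\,dz\,dt
\]
($\nu=0$ if $M=0$). Our hypotheses ensure that $\mathfrak l(\mathcal M)\le\eta^{-1}$ and $\mathcal M+E\le\eta^2\tau$. Add to the system the triple $(a_0,t^0,h_0)=(\eta\tau,0,1)$. From now on $\Phi,\La,d$ refer to the enlarged system, which still satisfies (ii), (iii) and \eqref{tails}. Put
\[
\Theta=\sum a_jh_j^2D_j^{-4},\qquad b=y\La,\qquad\vr=\jb b/\La=(y^2+\La^{-2})^{1/2}.
\]
Then
\begin{equation}\label{basic}
\La,\Theta\gtrsim\eta\tau,\qquad \sum a_j\lesssim\eta\tau,\qquad |\nabla\La|+y|\nabla^2\La|\lesssim\Theta\le\La/d,\qquad \vr\lesssim d\le4.
\end{equation}
Let $\delta=\min\{1/2,\,1/\kappa_p^*-1/\kappa\}>0$. Let $G$ be the even function with $G(0)=0$ and $G''(b)=\jb b^{-1-\delta}$, so that $G'(b)\approx\min\{b,1\}$ for $b\ge0$. We define
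\[
\vf=\vf_0+AG(b),\qquad\vf_0=-\tau\log R+A^2\Phi,\qquad w=\La^2G''(b).
\]
By (i) and $b\le\sum a_j$, we have $|\vf+\tau\log R|\lesssim\eta\tau$. From (iv), \eqref{tails} and $|\p^i\La|\lesssim\La d^{-i}$ we obtain
\begin{equation}\label{der}
|\p^i\vf_0|\lesssim\eta^{-1}\La d^{1-i},\qquad|\p^i(AG(b))|\lesssim A\La\vr^{1-i},\qquad1\le i\le4 .
\end{equation}

We also need lower bounds for $\nabla\vf$. Since $y|\La_y|\le3\Phi_y$, for large $A$ we have
\[
\vf_y=-\tau yR^{-2}+A^2\Phi_y+AG'(\La+y\La_y)\ge AG'\La-16\tau y .
\]
If $y\le\eta$, then $G'\La\gtrsim y\min\{\La^2,\La/\eta\}\gtrsim\tau y$. Hence $\vf_y\ge\frac12AG'\La$ for large $A$. If $y\ge\eta$, then $\La\le\sum a_j/D_j\lesssim\eta\tau$. Hence $|\nabla\vf|\ge\tau/4$ and $\Theta|\nabla\vf|^2\gtrsim\eta\tau^3$, whereas $w\La^2\le\La^3/y\lesssim\eta^2\tau^3$. In both cases,
\begin{equation}\label{low}
A^3G'^2w\La^2\le4Aw\vf_y^2+\Theta|\nabla\vf|^2,\qquad\text{and}\qquad|\nabla\vf|\gtrsim\La\ \text{ where }b\ge1.
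\end{equation}

\medskip\noindent\emph{Step 2: convexity.}
We claim that, at points with $y>0$,
\begin{equation}\label{trace}
\operatorname{tr}_\Pi\nabla^2\vf_0\ge A^2\Theta\qquad\text{for every $2$-plane $\Pi$ containing }\nabla\vf .
\end{equation}
Let $\perp$ denote the component orthogonal to $\Pi$. From $\nabla^2(D_j^2)=2\g$ and $|\nabla D_j|^2=1-h_j^2D_j^{-2}$ we get
\[
\tfrac12\operatorname{tr}_\Pi\nabla^2\log D_j=h_j^2D_j^{-4}+|(\nabla\log D_j)^\perp|^2 .
\]
The same formula, with $h_j=0$, holds for $R$. Setting $\Theta'=\sum a_j|(\nabla\log D_j)^\perp|^2$, we thus have
\[
\tfrac12\operatorname{tr}_\Pi\nabla^2\vf_0=A^2(\Theta+\Theta')-\tau|(\nabla\log R)^\perp|^2 .
\]
Since $(\nabla\vf)^\perp=0$, we have $\tau(\nabla\log R)^\perp=A^2(\nabla\Phi)^\perp+O(A\La)$. By the Cauchy-Schwarz inequality, $|(\nabla\Phi)^\perp|^2\le\Theta'\sum a_j$ and $\La^2\le\Theta\sum a_j$. Therefore
\[
\tau|(\nabla\log R)^\perp|^2\lesssim A^4\eta(\Theta+\Theta'),
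\]
and \eqref{trace} follows.

Next we compute
\[
\nabla^2G(b)=G''\,db\otimes db+G'\big(\La\nabla^2y+dy\otimes d\La+d\La\otimes dy+y\nabla^2\La\big).
\]
Here $\nabla^2y\ge0$ and $db\otimes db\ge\frac12\La^2dy\otimes dy-y^2|\nabla\La|^2\g$. By \eqref{basic}, $G''y^2|\nabla\La|^2\lesssim G''b\,\Theta\le\Theta$. Hence
\begin{equation}\label{hessG}
\nabla^2\vf\ge\nabla^2\vf_0+\tfrac12Aw\,dy\otimes dy-CA\Theta\,\g .
\end{equation}

\medskip\noindent\emph{Step 3: the estimate without potential.}
We show that, for $f\in\mathscr D$ supported in $\Omega$,
\begin{equation}\label{free}
\tn f^2:=\int e^{2\vf}(w+\tau)\big(|\nabla f|^2+\La^2|f|^2\big)\lesssim\eta^{-4}\|e^\vf Lf\|^2 .
\end{equation}
All integrals in this step are with respect to $\mu$. We may take $f$ real. With $v=e^\vf f$ we have $e^\vf Lf=\mathcal Sv+\mathcal Av$, where
\[
\mathcal Sv=Lv+|\nabla\vf|^2v,\qquad\mathcal Av=-2\jb{\nabla\vf,\nabla v}-vL\vf .
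\]
Lemma \ref{L:rel} and integration by parts give
\begin{equation}\label{comm}
\|e^\vf Lf\|^2=\|\mathcal Sv\|^2+\|\mathcal Av\|^2+\int\big(4\mathcal Q(\vf)-v^2L^2\vf\big),
\end{equation}
where $\mathcal Q(\phi)=\nabla^2\phi(\nabla v,\nabla v)+\nabla^2\phi(\nabla\vf,\nabla\vf)v^2$. Set
\[
\mathcal I=|\nabla v|^2+|\nabla\vf|^2v^2,\qquad
\mathcal J=\int w(|\nabla v|^2+\La^2v^2)+\|\mathcal Sv\|^2+\|\mathcal Av\|^2 .
\]
For cylindrical $\theta$ one has
\begin{equation}\label{mult}
\int\theta\big(|\nabla v|^2-|\nabla\vf|^2v^2\big)=-\int\theta v\,\mathcal Sv-\int v\jb{\nabla\theta,\nabla v}.
\end{equation}
Take $\theta=w$, and use $w\le\La^2$, $|\nabla w|\lesssim w\La$ and $|\nabla\vf|\lesssim\La/\eta$. This yields
\begin{equation}\label{J}
\mathcal J\lesssim\eta^{-2}\int w\La^2v^2+\|\mathcal Sv\|^2+\|\mathcal Av\|^2 .
\end{equation}
The error terms below are small because $\La d\gtrsim\max\{\eta^{-24},\jb b\}$ and $\delta\le1/2$, which give
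\begin{equation}\label{small}
\frac\La d\lesssim\eta^6w^{1/2}\La,\qquad\frac\La{d\vr}\lesssim\eta^{12}w\La,\qquad\text{and}\qquad\frac\La d\lesssim\eta^{24}w\ \text{ where }b\le2 .
\end{equation}

We first treat $\vf_0$. Let $\chi$ be a smooth function which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put
\[
\mathsf e=\nabla\vf/|\nabla\vf|,\qquad\theta=\chi(b)\big(\nabla^2\vf_0(\mathsf e,\mathsf e)-\tfrac12A^2\Theta\big).
\]
By \eqref{der} and \eqref{low}, $|\theta|\lesssim\eta^{-1}\La/d$ and $|\nabla\theta|\lesssim\eta^{-2}\La/(d\vr)$. Where $b\ge2$, apply \eqref{trace} to a plane containing $\mathsf e$ and $\nabla v$. We obtain
\[
\mathcal Q(\vf_0)\ge\tfrac12A^2\Theta\,\mathcal I-\theta\big(|\nabla v|^2-|\nabla\vf|^2v^2\big)-\mathcal R,
\]
with $\mathcal R\lesssim\eta^{-1}(\La/d)|\nabla v|\,|\jb{\mathsf e,\nabla v}|$. In this region
\[
\La|\jb{\mathsf e,\nabla v}|\lesssim|\mathcal Av|+|vL\vf|\lesssim|\mathcal Av|+\eta^{-1}w^{1/2}\La|v| .
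\]
Where $b\le2$, the same lower bound holds trivially with $\mathcal R\lesssim\eta^{-1}(\La/d)\mathcal I$. Also, $|L^2\vf_0|\lesssim\eta^{-1}\La d^{-3}\lesssim\eta^{11}w\La^2$. Using \eqref{mult} and \eqref{small}, we arrive at
\begin{equation}\label{Q0}
\int\big(\mathcal Q(\vf_0)-\tfrac14v^2L^2\vf_0\big)\ge\tfrac12A^2\int\Theta\,\mathcal I-\eta^3\mathcal J .
\end{equation}

We turn to $AG(b)$. By \eqref{der}, $|L^2(AG(b))|\lesssim Aw\La^2$. This term is controlled by an uncertainty inequality. Since $|\La_y|\lesssim\La/d\lesssim\La^2$ and $y/d\lesssim G'$, we have $b_y=\La(1+O(G'))$. Moreover $G''=1+O(G')$ and $|G'''|\lesssim G''$. The $\mu$-divergence of the field $wG'\La\,\p_y$, which is $C^1$ in $(z,t)$, is therefore at least
\[
\p_y(\La^3G''G')\ge w\La^2(1-CG')\ge w\La^2(\tfrac12-C'G'^2).
\]
Multiplying by $v^2$ and integrating by parts, we get
\[
\int w\La^2(\tfrac12-C'G'^2)v^2\le2\int wG'\La|vv_y|\le\frac1A\int w\big(v_y^2+A^2G'^2\La^2v^2\big).
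\]
Together with \eqref{low}, this gives
\begin{equation}\label{unc}
A^2\int w\La^2v^2\lesssim A\int w\big(v_y^2+A^2G'^2\La^2v^2\big)\le\int\big(4Aw(v_y^2+\vf_y^2v^2)+\Theta\,\mathcal I\big).
\end{equation}

By \eqref{hessG}, \eqref{Q0} and \eqref{unc},
\[
\int\big(\mathcal Q(\vf)-\tfrac14v^2L^2\vf\big)\ge(\tfrac12A^2-CA)\int\Theta\,\mathcal I+(cA^2-CA)\int w\La^2v^2-\eta^3\mathcal J .
\]
Fix $A$ so large that both coefficients are at least $1$. Inserting this in \eqref{comm} and using \eqref{J}, we conclude that
\[
\eta^2\mathcal J+\int\Theta\,\mathcal I\lesssim\|e^\vf Lf\|^2.
\]
Where $b\le1$ we have $\tau\lesssim w$. Where $b\ge1$ we have $\tau(|\nabla v|^2+\La^2v^2)\lesssim\eta^{-1}\Theta\,\mathcal I$. Since $e^\vf|\nabla f|\lesssim|\nabla v|+\eta^{-1}\La|v|$, the estimate \eqref{free} follows.

\medskip\noindent\emph{Step 4: the potential.}
Let $f$ be as in the theorem. Then $F:=Lf+W_2f$ belongs to $L^2(d\mu)$, although $Lf$ need not. We shall subtract from $f$ a small function $g$ such that $f-g\in\mathscr D$.

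Let $\ell=\eta\jb b^{1/2}/\La\le\eta\vr$. By \eqref{basic}, $|\nabla\ell|\lesssim\eta$, and $\La,\vr,\jb b,w,\ell$ vary by bounded factors on $\D(x,2\ell(x))$. Choose finitely many points $x_i$ in $\{3/10\le R\le5/2\}$ so that the balls $\D(x_i,\ell_i/16)$ cover this set, while the balls $\D_i^*=\D(x_i,2\ell_i)\subset\Omega$ have bounded overlap. The index $i$ denotes evaluation at $x_i$, and $\D_i=\D(x_i,\ell_i)$.

For each $i$ take a standard bump function equal to $1$ on $\D(x_i,\ell_i/16)$. If $y_i\ge\ell_i/4$, we take it supported in $\D(x_i,\ell_i/8)$. Otherwise we take it radial about the projection of $x_i$ on $\{y=0\}$, with support of radius $3\ell_i/4$. Divide these functions by their sum, and keep those whose support meets that of $f$. This gives $\chi_i\in C_0^2(\D_i)$ with
\[
\sum\chi_i=1\ \text{ on }\operatorname{supp}f,\qquad|\nabla\chi_i|\lesssim\ell_i^{-1},\qquad|L\chi_i|\lesssim\ell_i^{-2}.
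\]

The number $\alpha_i=\vr_i^{1-1/s}\nu(\D_i^*)^{1/s}$ is $O(\mathcal M)$, and by (iii) it is also $O(E\jb{b_i})$. Since $\kappa\ge\kappa_p$,
\begin{equation}\label{loc}
\vr_i^{\sigma/p}\|V_2\|_{L^p(\D_i^*)}=M\Big(\frac{\alpha_i}{\mathcal M}\Big)^{1/\kappa_p}\lesssim M\Big(\frac{\alpha_i}{\mathcal M}\Big)^{1/\kappa}\lesssim\big(\eta^{n-24}\jb{b_i}\big)^{1/\kappa}.
\end{equation}
We claim that, if $n$ is large enough, there are $g_i$ with $Lg_i=-W_2f$ in $\D_i$ and
\begin{equation}\label{gi}
\big\|e^\vf(|\nabla g_i|+\La|g_i|)\big\|_{\D_i}\le\eta^5\jb{b_i}^{-\delta/2}\big\|e^\vf(|\nabla f|+\La|f|+\ell|F|)\big\|_{\D_i^*}.
\end{equation}

Suppose that $b_i\le1$. Then $\ell_i\approx\eta/\La_i$, and $\vf$ has bounded oscillation on $\D_i^*$. By \eqref{sob} and a cut-off, $\|f\|_{L^{2^*}(\D_i)}\lesssim\|\nabla f\|_{\D_i^*}+\ell_i^{-1}\|f\|_{\D_i^*}$. So \eqref{gi} follows from Lemma \ref{L:en}, \eqref{hol} and \eqref{loc}.

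Suppose that $b_i>1$. Then $\vr_i\approx y_i$ and $\ell_i/y_i\approx\eta b_i^{-1/2}$. Substitute $x=x_i+\ell_ix'$. By \eqref{der}, $\vf=\vf_i+\xi\cdot x'+O(1)$ for $|x'|<2$, where $\xi=\ell_i\nabla_x\vf(x_i)$. If $|\xi|<1$, we replace $\xi$ by a unit vector. By \eqref{der} and \eqref{low}, $T=|\xi|$ satisfies
\[
\eta b_i^{1/2}\lesssim T\lesssim b_i^{1/2},\qquad\text{that is,}\qquad\La_i\lesssim T/\ell_i\lesssim\La_i/\eta .
\]
By \eqref{div}, the equation for $f$ takes the form required in Lemma \ref{L:ell}, with $T|\nabla\mathsf a|\lesssim T\ell_i/y_i\lesssim\eta$. The source term has size $\ell_i^2|F|$, and $|q|\approx\ell_i^2|W_2|$. Changing variables, we find
\[
\|q\|_{L^p(dx')}\approx(\ell_i/y_i)^{2-N/p}\,y_i^{\sigma/p}\|V_2\|_{L^p(\D_i^*)} .
\]
Hence, by \eqref{loc} and the choice of $\delta$,
\[
T^{\delta-\beta}\|q\|_{L^p(dx')}\lesssim\eta^{n/\kappa-C}\,b_i^{\delta/2-1/\kappa_p^*+1/\kappa}\le\eta^{n/\kappa-C}\,b_i^{-\delta/2},
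\]
with $C$ independent of $n$. For large $n$, Lemma \ref{L:ell} gives \eqref{gi}. We now fix $n$.

Let $g=\sum\chi_ig_i$. Then
\[
L(f-g)=F-\sum\big(2\jb{\nabla\chi_i,\nabla g_i}+g_iL\chi_i\big).
\]
We have $\ell^{-1}\le\La/\eta$, $\ell^{-1}\jb b^{-\delta/2}=w^{1/2}/\eta$ and $(w+\tau)\ell^2\lesssim1$. Thus \eqref{gi} and the bounded overlap give
\[
\tn g+\big\|e^\vf(L(f-g)-F)\big\|\lesssim\eta^3\big(\tn f+\|e^\vf F\|\big).
\]
Applying \eqref{free} to $f-g$, we obtain $\tn f\lesssim\eta^{-2}\|e^\vf F\|+\eta\tn f$, and the last term is absorbed.

Finally, $|W_1|\lesssim K$ in $\Omega$, and $\tn f\gtrsim\eta\tau^{3/2}\|e^\vf f\|$. Since $\tau\ge\eta^{-3}K^{2/3}$, we can absorb $W_1f$ as well. This gives $\tn f\lesssim\eta^{-2}\|e^\vf(L+W)f\|$. As $\psi\approx|z|^{2\gamma}$ in $\Omega$, the estimate \eqref{car} follows. \qed

\section{Quantitative uniqueness}\label{S:qu}

In this section $u\in S^{1,2}(U_2)$ solves \eqref{eq} in $U_2$. We set
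\[
H(r)=r^{\frac\gamma{\gamma+1}}\|u\|_{L^2(U_r)},\qquad\mathcal E(r)=r\|\nabla u\|_{U_r}+\|u\|_{U_r}.
\]
These two quantities scale in the same way under $\delta_\lambda$. They are related by a Caccioppoli inequality.

\begin{lemma}\label{L:cac}
For $0<r\le2$ and $0<\eta\le1/2$,
\[
\mathcal E((1-\eta)r)\lesssim\eta^{-1}\big(1+\|V\|_{L^p(U_2)}\big)^{\frac p{2p-Q}}H(r),\qquad H((1-\eta)r)\lesssim\eta^{-1}\mathcal E(r).
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $r=1$. Let $\chi=\chi(R)$ be supported in $U_1$ and equal to $1$ on $U_{1-\eta}$, with $|\chi'|\lesssim1/\eta$. Testing the equation with $\chi^2\bar u$ gives
\[
\|X(\chi u)\|_{L^2}^2\le\|uX\chi\|^2_{L^2}+\|V\|_{L^p(U_1)}\|\chi u\|_{L^2}^{2-Q/p}\|\chi u\|_{L^{2^*}}^{Q/p}.
\]
The first bound follows from \eqref{sob} and Young's inequality. The second follows from \eqref{sob} applied to $\chi u$.
\end{proof}

At very small scales the potential is tiny, and the radial weight suffices.

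\begin{lemma}\label{L:tail}
There is a universal $C_1$ such that, if $\tau\ge C_1\big(1+\log_2\frac{H(2)}{H(1)}\big)$ and $\|V\|_{L^p(U_2)}\le\tau^{-5}$, then $H(2r)\le7^\tau H(r)$ for $0<r\le1/2$.
\end{lemma}

\begin{proof}
We begin with the computation behind \cite[Theorem 1.1]{BGM}. Let $n_*=\vt+k+1>2$, so that $\mu$ is the product of $R^{n_*-1}dR$ and a measure on $\{R=1\}$. Let $f\in\mathscr D$ be real and supported in $\{r/4<R<3\}$. Write $f=R^\alpha v$ with $\alpha=\tau-n_*/2\ge1$. Then
\[
R^{2-\alpha}Lf=R^2Lv+2\alpha Rv_R+\alpha(\alpha+n_*-2)v .
\]
Multiply by $R^{1-n_*}v_R$ and integrate in $d\mu$. The last term contributes zero. By Lemma \ref{L:rel} with $\nabla\phi=R^{3-n_*}\nabla R$, the first contributes $(n_*-2)\|R^{1-n_*/2}v_R\|^2\ge0$. Hence $\|R^{1-n_*/2}v_R\|\le\|R^{2-\tau}Lf\|$.

On each ray,
\[
v^2\le\min\Big\{\log\frac{4R}r,\log\frac3R\Big\}\int v_R^2\,R\,dR .
\]
With $\varpi=R^{\sigma/p}+r/R$, this gives $\|R^{-\tau}\varpi f\|\lesssim\|R^{2-\tau}Lf\|$. Testing $Lf$ against $R^{2-2\tau}\varpi^2f$, we deduce
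\begin{equation}\label{rad}
[f]:=\big\|R^{-\tau}\varpi(|f|+R|\nabla f|)\big\|\lesssim\tau\|R^{2-\tau}Lf\| .
\end{equation}
This extends to complex $f$.

Now let $f=\chi u$, where $\chi=\chi(R)$ is a standard cut-off, equal to $1$ on $[3r/4,3/2]$ and supported in $[r/2,7/4]$. Put $F=(L+W)f=2\jb{\nabla\chi,\nabla u}+uL\chi$. Take a radial partition of unity $\chi_i$ subordinate to the shells $\{|\tau\log R-i|<1\}$, with $|\nabla\chi_i|\lesssim\tau/R$ and $|L\chi_i|\lesssim\tau^2/R^2$.

On each shell meeting $\operatorname{supp}f$, Lemma \ref{L:en} provides a solution of $Lg_i=-Wf$. By \eqref{hol} and \eqref{sob},
\[
\big\||g_i|+R|\nabla g_i|\big\|\lesssim\tau^{-4}\big\|R^{\sigma/p}(|f|+R|\nabla f|)\big\|_{\{|\tau\log R-i|<2\}} .
\]
The weight $R^{-\tau}$ varies by a bounded factor on each shell. So $g=\sum\chi_ig_i$ satisfies
\[
[g]+\|R^{2-\tau}(L(f-g)-F)\|\lesssim\tau^{-2}[f].
\]
Applying \eqref{rad} to $f-g$, we get $[f]\lesssim\tau\|R^{2-\tau}F\|$ for large $\tau$. Therefore
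\[
(5/4)^{-\tau}\mathcal E(5/4)+(3r)^{-\tau}\mathcal E(3r)\lesssim\tau\big((r/2)^{-\tau}\mathcal E(3r/4)+(3/2)^{-\tau}\mathcal E(7/4)\big).
\]
By Lemma \ref{L:cac},
\[
(5/4)^{-\tau}H(1)+(3r)^{-\tau}H(2r)\lesssim\tau\big((r/2)^{-\tau}H(r)+(3/2)^{-\tau}H(2)\big).
\]
If $C_1$ is large, the last term is absorbed by the first. Hence $H(2r)\le C\tau6^\tau H(r)\le7^\tau H(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
After a fixed dilation we may replace $B_1$ by $U_2$. We may also assume that $\mathcal K$ exceeds any given universal constant, by adding that constant to it. Set
\[
n_j=\log_2\frac{H(2^{1-j})}{H(2^{-j})},\qquad j\ge0 .
\]
Since $U_1$ contains the image of $B_{1/2}$, we have $n_0\lesssim\mathcal K$. It suffices to prove that $n_j\lesssim\mathcal K$ for all $j$. Indeed, the first inequality in \eqref{main} then follows from a bounded number of dyadic steps, and the second by iteration.

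Let $\eta,\tau$ be as in Theorem \ref{T:car}. Apply \eqref{car} to $\chi(R)u$, where $\chi=1$ on $[\frac12-\eta,2-2\eta]$, $\chi$ is supported in $[\frac12-2\eta,2-\eta]$, and $|\chi'|+|\chi''|\lesssim\eta^{-2}$. Since $|\vf+\tau\log R|\le C_0\eta\tau$, we get
\[
\mathcal E(1+\eta)\le\tau^Ce^{C\eta\tau}\big(2^\tau\mathcal E(\tfrac12-\eta)+2^{-\tau}\mathcal E(2-\eta)\big).
\]
The constants in Lemma \ref{L:cac} are at most $\tau^C$, and $\log\tau\lesssim\eta\tau$. Consequently
\begin{equation}\label{three}
H(1)\le2^{C_2\eta\tau}\big(2^\tau H(1/2)+2^{-\tau}H(2)\big)
\end{equation}
for all $\tau\ge\tau_0:=\eta^{-C_0}(1+K^{2/3}+M^\kappa)$.

Decrease $\eta_0$ if necessary, and take $\tau=(1+2(C_2+1)\eta)\max\{n_0,\tau_0\}$. Then $(1-C_2\eta)\tau\ge n_0+1$, so the last term in \eqref{three} is absorbed. We obtain
\[
n_1\le(1+C\eta)\max\{n_0,\tau_0\}.
\]

We apply this to $u_j=u\circ\delta_{\lambda_j}$, where $\lambda_j^{\gamma+1}=2^{-j}$, with $\eta_j=\eta_0(j+1)^{-2}/\mathfrak l(M)$. The potential of $u_j$ satisfies \eqref{V} with the constants $\lambda_j^2K$ and $\lambda_j^{2-Q/p}M$, which decay geometrically. Thus
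\[
n_{j+1}\le(1+C\eta_j)\max\{n_j,\tau_j\},\qquad\tau_j\lesssim\mathcal K+\big((j+1)^2\mathfrak l(M)\big)^{C_0}.
\]
Let $J=\lceil\mathcal K^{1/(4C_0)}\rceil$. Since $\mathfrak l(M)\lesssim\log\mathcal K$, we have $\tau_j\lesssim\mathcal K$ for $j\le J$. Since $\sum\eta_j\lesssim1$, it follows that $n_j\le C_3\mathcal K$ for $j\le J$.

Finally, let $\tau=C_1(1+C_3\mathcal K)$. The potential of $u_J$ has norm at most $\mathcal K^C2^{-cJ}$ in $L^p(U_2)$, which is less than $\tau^{-5}$ when $\mathcal K$ is large. Lemma \ref{L:tail}, applied to $u_J$, gives $n_j\lesssim\mathcal K$ for all $j>J$.
\end{proof}

\section{Optimality of the exponent}\label{S:opt}

In this section we prove Theorem \ref{T:sharp}. Let $R_1=2^{\gamma+2}$. A fixed dilation maps $U_{R_1}$ and $U_2$ onto $B_1$ and $B_{1/2}$. It therefore suffices to find cylindrical solutions $u\not\equiv0$ in $U_{R_1}$ such that
\begin{equation}\label{goal}
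u=O(R^n)\ \text{ at }0,\qquad\int_{U_{R_1}}|V|^p\,dz\,dt\lesssim n^{1+\sigma},\qquad\|u\|_{L^2(U_{R_1}\setminus U_2)}\le\|u\|_{L^2(U_2)} .
\end{equation}
In both constructions below, $\Gamma$ is a line or a circle in $\{y=0\}$, and we shall arrange that
\begin{equation}\label{tube}
|Lu|\lesssim\big(\operatorname{dist}(x,\Gamma)+1/n\big)^{-2}|u| .
\end{equation}
Then $u$ solves \eqref{eq} with $|V|\lesssim(\operatorname{dist}(x,\Gamma)+1/n)^{-2/(\gamma+1)}$. The set $\{\operatorname{dist}(x,\Gamma)<r\}\cap U_{R_1}$ has Lebesgue measure $O(r^{Q/(\gamma+1)-1})$. Summing over dyadic $r\ge1/n$ gives the second condition in \eqref{goal}.

\medskip\noindent\emph{The case $k\ge2$.}
Write $t_1+it_2=re^{i\theta}$, $s^2=R^2-r^2$ and $\alpha=(\vt+k-1)/2$. On functions of $(s,r,\theta)$,
\[
L=\p_s^2+\frac{2\alpha-1}s\p_s+\p_r^2+\frac1r\p_r+\frac1{r^2}\p_\theta^2 .
\]
Let $\Gamma=\{s=0,\ r=1\}$ and $d_\pm^2=s^2+(r\pm1)^2$, so that $d_-=\operatorname{dist}(x,\Gamma)$. Define $h\ge0$ by $\cosh h=(1+R^2)/(2r)$. Then $2r\sinh h=d_+d_-$. For $u=r^{-\alpha}F(h)\cos n\theta$, a direct computation gives
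\[
Lu=r^{-\alpha-2}\big(F''+2\alpha\coth h\,F'+(\alpha^2-n^2)F\big)\cos n\theta .
\]
Fix a smooth positive function $\chi$ which is constant on $[0,1]$ and is the identity on $[2,\infty)$. Take
\[
F(h)=e^{-n\tilde h}(\sinh\tilde h)^{-\alpha},\qquad\tilde h=\chi(nh)/n .
\]
For $h\ge2/n$ we have $d_-\gtrsim1/n$ and $Lu=4\alpha(1-\alpha)(d_+d_-)^{-2}u$. For $h\le2/n$ we have $d_-\lesssim1/n$ and $|Lu|\lesssim n^2|u|$. This proves \eqref{tube}.

For $h\ge2/n$,
\[
u=\operatorname{Re}(t_1+it_2)^n\Big(\frac2{1+R^2+d_+d_-}\Big)^n\Big(\frac2{d_+d_-}\Big)^\alpha .
\]
So $u$ is cylindrical, also across $r=0$, and $u=O(R^n)$. For $R\ge2$ we have $\cosh h\ge5/4$, hence $|u|\lesssim2^{-n}$. On the other hand, the region $h\le1/n$ gives $\|u\|_{L^2(U_2)}\ge n^{-C}$. Thus \eqref{goal} holds for large $n$.

\medskip\noindent\emph{The case $k=1$.}
Now $\Gamma=\{y=0\}$. Let $\zeta=t+iy$, and for a small fixed $\ve>0$ put
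\[
\mathcal F(\zeta)=\Big(\frac{\zeta e^{-3i\zeta}}{\zeta-1+i\ve}\Big)^n,\qquad
\lambda=\frac{i\mathcal F'}{n\mathcal F}=\frac i\zeta+\lambda_0,\qquad\lambda_0=3-\frac i{\zeta-1+i\ve}.
\]
We glue an approximate solution away from the origin to an exact solution near it.

Let $\tilde y=(y^2+n^{-2})^{1/2}$, $\tilde\zeta=t+i\tilde y$, and let $c_\vt=\int_0^\infty e^{-s}(2s)^{\vt/2-1}ds$. Using principal branches, define
\[
u_1=c_\vt\,\mathcal F(\tilde\zeta)\,(in\tilde y/\tilde\zeta)^{-\vt/2},\qquad 1/30\le R\le R_1 .
\]
This function has no zeros. Write it as $U(\tilde y,t)$. Then
\[
Lu_1=\Big(U_{\tilde y\tilde y}+\frac\vt{\tilde y}U_{\tilde y}+U_{tt}\Big)-\frac{U_{\tilde y\tilde y}}{n^2\tilde y^2}+\frac{U_{\tilde y}}{n^2\tilde y^3}.
\]
Since $\tilde y^{\vt/2}U$ is holomorphic in $\tilde\zeta$, the bracket is a constant multiple of $U/\tilde y^2$. Also $|U_{\tilde y}|\lesssim n|U|$ and $|U_{\tilde y\tilde y}|\lesssim n^2|U|$. Hence $|Lu_1|\lesssim\tilde y^{-2}|u_1|$.

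For $2\le R\le R_1$ we have $|u_1|\le C^n$, with $C$ independent of $\ve$. For $|\zeta-1|\le\ve$ and large $n$ we have $|u_1|\ge n^{-C}(6\ve)^{-n}$. We can thus fix $\ve$ so that the last condition in \eqref{goal} holds for large $n$.

For $|\zeta|\le1/10$ we have $\operatorname{Re}\lambda_0\ge1$ and $|\zeta\lambda_0|\le1/2$. So $\mathfrak a=(1-i\zeta\lambda_0)^{\vt/2}$ is holomorphic there. The Poisson integral
\[
u_0=\int_{-1}^1(\mathcal F\mathfrak a)(t+iys)\,(1-s^2)^{\vt/2-1}ds
\]
is cylindrical and $O(R^n)$. An integration by parts in $s$ shows that $Lu_0=0$.

We compare $u_0$ and $u_1$ on the half-annulus $\mathcal H=\{1/30\le|\zeta|\le1/15,\ y\ge0\}$. There $\operatorname{Re}\lambda\ge1$, $|\lambda|\lesssim1$, and
\[
|\mathcal F(t+iys)|\le e^{-ny(1-s)}|\mathcal F(\zeta)|,\qquad-1\le s\le1 .
\]
Near $s=1$ we have $\mathcal F(t+iys)=\mathcal F(\zeta)\exp\big(-ny\lambda(\zeta)(1-s)+O(ny^2(1-s)^2)\big)$. Apply Laplace's method at this endpoint to $u_0$ and to its first derivatives. For $ny\ge C_4$, with $C_4$ large, it gives
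\[
u_0=c_\vt(\mathcal F\mathfrak a)(\zeta)(ny\lambda)^{-\vt/2}\Big(1+O\Big(\frac1{ny}\Big)\Big),\qquad
\frac{\nabla u_0}{u_0}=\frac{\nabla\mathcal F}{\mathcal F}+O\Big(\frac1y\Big).
\]
Since $\mathfrak a\lambda^{-\vt/2}=(i/\zeta)^{-\vt/2}$ and $\tilde y-y=O(1/(n^2y))$, the same two formulas hold for $u_1$.

For $ny\le C_4$, we have instead
\[
\frac{u_0}{(\mathcal F\mathfrak a)(t)}=\int_{-1}^1e^{\xi s}(1-s^2)^{\vt/2-1}ds+O(1/n),\qquad\xi=ny\lambda(t).
\]
The integral is a constant multiple of $\xi^{-\nu}I_\nu(\xi)$, where $I_\nu$ is the modified Bessel function of order $\nu=(\vt-1)/2>-1$. By Lommel's theorem \cite[\S15.25]{Wa}, its zeros are nonzero and purely imaginary. As $\xi$ stays in a compact subset of $\{\operatorname{Re}\xi>0\}\cup\{0\}$, we get $u_0\ne0$ and $|\nabla u_0|\lesssim n|u_0|$ in this region, for large $n$.

Consequently $\phi=\log(u_0/u_1)$ has a cylindrical branch on $\mathcal H$ with
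\[
|\nabla\phi|\lesssim1/\tilde y,\qquad|\phi|\lesssim1/(n\tilde y).
\]
For $ny\le C_4$, the second bound follows by integrating the first along a path of length $O(1/n)$.

Let $\chi=\chi(R)$ be smooth, equal to $1$ near $[0,1/30]$ and to $0$ near $[1/15,\infty)$. Define $u=u_1e^{\chi\phi}$ on $\mathcal H$, $u=u_0$ inside it, and $u=u_1$ outside it. Using $L(u_1e^\phi)=0$ and $|\nabla u_1|\lesssim n|u_1|$, we find on $\mathcal H$
\[
\frac{Lu}u=(1-\chi)\frac{Lu_1}{u_1}+O\big(|\nabla\phi|^2+|\nabla\phi|+n|\phi|\big)=O(\tilde y^{-2}).
\]
This is \eqref{tube}, and the proof of Theorem \ref{T:sharp} is complete. \qed

\end{document}
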